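# Replica structure and phase transitions of antiferrimagnetic spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Korenblit–Shender spin glass in inhomogeneous fields without any ansatz for replica symmetry breaking (RSB). For the layer model of Oppermann, Sherrington and Kiselev we prove that a strong confined field produces a double transition at $T=0$, and we locate the discontinuous transition, including its exponentially small shift. The exact solution needs no modulated RSB, and the proposed modulated schemes are stationary only at negative probabilities. We also prove that for $J_{af}<J$ no field profile produces a magnetization jump or a spontaneous sublattice asymmetry, at any temperature. This threshold is sharp. It follows from a convexity theorem for all multi-species Sherrington–Kirkpatrick models.

## 1 Introduction

Antiferromagnetic and glassy order compete in the two-sublattice model of Korenblit and Shender (KS) [1]. Oppermann, Sherrington and Kiselev [2] studied it in a field confined to part of the sample. At one-step RSB level they found two transitions at $T=0$, the second being discontinuous. They also introduced modulated schemes, in which the Parisi blocks of the two sublattices cut across each other. A comparison of energies suggested that modulated RSB takes over at the discontinuous transition.

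The KS covariance is not convex, so the classical Parisi formula does not apply. Its free energy was identified only recently, by Chen, Issa and Mourrat in zero field [3] and by Boursier and Mourrat in a field [4]; see also [5,6]. These formulas leave open where the transitions are, and whether the equilibrium magnetization is unique. For one species in zero field, the ferromagnetic boundary predicted by Toulouse [7] is now established; see [8], which builds on [9,10] and on work of Dey and Kang. For non-convex models, Ref. [11] treats mean interactions at high temperature.

In this article we go from the formula of [4] to the phase diagram. Section 3 rules out the modulated schemes. Section 4 proves and locates the discontinuous transition in strong fields (Theorem 1). Section 5 gives a sharp coupling threshold below which no field can cause such a transition (Theorem 2). Its main ingredient is a new inequality for the Parisi equation, valid for any number of RSB steps.

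## 2 The two-sublattice model and its exact free energy

Divide the Ising spins into groups $s=1,\dots,k$ of sizes $\lambda_sN+o(N)$, with $\lambda_s>0$, and let
$$\mathcal H=-\sum_{i<j}J_{ij}S_iS_j-\sum_i h_{s(i)}S_i .\tag{1}$$
The $J_{ij}$ are independent Gaussians. Between groups $s$ and $t$ they have mean $K_{st}/N$ and variance $\Delta_{st}^2/N$. We assume that $K_{st}=0$ where $\Delta_{st}=0$, and that the nonzero $\Delta_{st}$ form a connected graph with at least one edge.

In the KS model each group belongs to a sublattice $\kappa=A,B$, and $\sum_{s\in\kappa}\lambda_s=1$. Between the sublattices $K_{st}=-J_{af}\le0$ and $\Delta_{st}=J$; within them both vanish. The groups describe any field profile with finitely many values.

Let $M=(M_s)$ be the group magnetizations, and $M_\kappa=\sum_{s\in\kappa}\lambda_sM_s$. Let $\Phi(M)$ be the limit of $N^{-1}\mathbb E\ln Z$ at fixed $M$, keeping only the centered part of the couplings. The constrained free energy is
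$$f(M)=-T\Phi(M)-\tfrac12\sum_{s,t}\lambda_s\lambda_tK_{st}M_sM_t-\sum_s\lambda_sh_sM_s .\tag{2}$$
By Gaussian concentration, the equilibrium magnetizations concentrate near the minimizers of $f$. At $T=0$, the term $T\Phi$ is replaced by its uniform limit $D(M)$.

*The one-spin problem.* Let $\mathcal Q$ be the cone of bounded, right-continuous, nondecreasing functions $[0,1)\to[0,\infty)$, with the $L^2$ product $\langle\cdot,\cdot\rangle$. For $v\in\mathcal Q$ put $\zeta(\tau)=|\{x:v(x)\le\tau\}|$, take $\tau_*\ge\sup v$, and solve
$$\partial_\tau\Psi+\tfrac12(\Psi''+\zeta\Psi'^2)=0,\qquad \Psi(\tau_*,y)=\ln2\cosh y-\tau_*/2 .$$
Write $u=\Psi'$ and $P(v,M)=\inf_b[\Psi(0,b)-bM]$. For $|M|<1$ the optimal $b$ solves $u(0,b)=M$. Let $dX=\zeta u(\tau,X)\,d\tau+dW$ with $X_0=b$, and define
$$\chi=u'(0,b),\qquad \Gamma(\tau)=\mathbb E\,u(\tau,X_\tau)^2,\qquad p[v,M](x)=\Gamma(v(x)).$$
We use the following standard facts [12,13]. The function $u$ is odd, its spatial derivatives are bounded, and $0<u'\le1$. Itô's formula and the first variation of the equation give
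$$\Gamma(\tau)=M^2+\int_0^\tau\mathbb E\,u'^2,\qquad \chi=1-\int_0^1p\,dx,\qquad \partial_M^2P=-\frac1\chi,\qquad \frac{\delta P}{\delta v}=-\frac p2 .\tag{3}$$
The value $P(0,M)$ is the binary entropy.

*The variational formula.* Boursier and Mourrat [4, Theorem 1.2 and its proof] show that $P(\cdot,M)$ is concave on $\mathcal Q$, that $\Phi$ is continuous, and that the convergence to $\Phi$ is uniform in $M$. In our normalization their Hopf formula reads
$$\Phi(M)=\inf_{p\in\mathcal Q^k}\mathcal F(p,M),\qquad \mathcal F=\sum_s\lambda_sU(p_s,M_s)+\tfrac12\Big[\xi(1)-\int_0^1\xi(p)\,dx\Big],\tag{4}$$
where $\beta=1/T$ and
$$U(p,M)=\sup_{v\in\mathcal Q}\big[P(v,M)+\tfrac12\langle p,v\rangle\big],\qquad \xi(p)=\frac{\beta^2}2\sum_{s,t}\lambda_s\lambda_t\Delta_{st}^2p_sp_t .$$
The function $U$ is convex and lower semicontinuous in $p$. It is infinite unless $p\le1$, because $P(v,M)\ge P(0,M)-\frac12\int v$. By Helly's theorem the infimum in (4) is therefore attained. Concavity of $P$ gives
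$$U(p[v,M],M)=P(v,M)+\tfrac12\langle p[v,M],v\rangle .\tag{5}$$

We need a self-consistent minimizer, which is the analogue at fixed $M$ of the critical points of [13]. Put $(Vp)_s=\beta^2\sum_t\lambda_t\Delta_{st}^2p_t$.

**Lemma 1.** *If all $|M_s|<1$, then (4) has a minimizer with $p_s=p[v_s,M_s]$ and $v=Vp$. If $M\ne0$, it can be chosen with all $p_s(0)>0$.*

*Proof.* Let $p$ be any minimizer. Put $v=Vp$, $\hat p_s=p[v_s,M_s]$ and $d=\hat p-p$. Compare $p$ with $p+\epsilon d$, use the convexity of $U$ and (5), and let $\epsilon\downarrow0$. This gives
$$0\le\sum_s\lambda_s\big[P(v_s,M_s)+\tfrac12\langle p_s,v_s\rangle-U(p_s,M_s)\big].$$
No term is positive, so $v_s$ attains the supremum defining $U(p_s,M_s)$. By (3), $\langle d_s,\tilde v-v_s\rangle\ge0$ for all $\tilde v\in\mathcal Q$. Equivalently,
$$\langle d_s,v_s\rangle=0,\qquad\langle d_s,\tilde v\rangle\ge0\quad(\tilde v\in\mathcal Q).\tag{6}$$
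It follows that $U(\hat p_s,M_s)=U(p_s,M_s)$ and
$$\int\xi(\hat p)-\int\xi(p)=\tfrac12\sum_s\lambda_s\langle d_s,(Vp+V\hat p)_s\rangle\ge0 .$$
Thus $\hat p$ is a minimizer too.

Now $\hat p_s(0)>0$ whenever $M_s\neq0$ or $v_s(0)>0$. If $M\ne0$, connectedness shows that $k$ replacements $p\to\hat p$ make all $p_s(0)$ and $v_s(0)$ positive. Take $p$ to be this minimizer.

Since $\Gamma_s$ is 1-Lipschitz, $v_s-\epsilon\hat p_s\in\mathcal Q$ for small $\epsilon$. This also holds if $M=0$, where $\hat p_s\le v_s$. Then (6) gives $\langle d_s,\hat p_s\rangle\le0\le\langle d_s,p_s\rangle$, so $d_s=0$. ∎

## 3 Nested and modulated symmetry breaking

### 3.1 The exact scheme

For the KS model put $q_\kappa=\sum_{s\in\kappa}\lambda_sp_s$, so that $\xi=\beta^2J^2q_Aq_B$. A step of $q_\kappa$ at $x=m_\kappa$ represents Parisi blocks of size $m_\kappa$. Formula (4) allows $m_A\ne m_B$, and every choice gives a lower bound on $f$. The blocks are nested, since all overlaps increase with the same variable $x$.

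A modulation replaces this arrangement by another joint law with the same marginals. The terms $U$ are unchanged, and by the rearrangement inequality the mean of $\xi$ cannot increase. A modulation therefore never improves the bound.

The minimizer of Lemma 1 moreover satisfies
$$q_A(x)=\sum_{s\in A}\lambda_s\Gamma_s\big(\beta^2J^2q_B(x)\big),$$
with strictly increasing continuous $\Gamma_s$. Hence $q_A$ and $q_B$ have the same plateaus and the same jumps. The exact free energy is thus given by an unmodulated scheme at every $T>0$, and the ground-state energy is its limit. This locking is an instance of the simultaneous RSB studied in [14,15].

### 3.2 The single-embedding scheme

It remains to explain the higher energy found in [2]. There the overlaps are $q_{1\kappa}$ inside blocks of size $m_\kappa$ and $q_{2\kappa}$ outside. The embedding factor $\gamma$ enters the free energy only through a term proportional to
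$$(q_{1A}-q_{2A})(q_{1B}-q_{2B})\,\phi_0,\qquad \phi_0=\lim_{n\to0}\phi/n ,$$
where $\phi$ is given by Eq. (4) of [2]. We assume $m_A,m_B>0$ and $q_{1\kappa}\neq q_{2\kappa}$, since otherwise there is nothing to modulate.

By the trace formula, Eq. (3) of [2], exactly $-\phi$ of the $n(n-1)$ replica pairs have overlaps $(q_{1A},q_{2B})$. As $n\to0$, the probability of this pair of overlaps is therefore $\phi_0$. For the single-embedding scheme,
$$\phi_0=\frac{[m_B-(1+\gamma)m_A]\,[m_B-(4+\gamma)m_A]}{3m_B}.$$
Its only stationary point is
$$\gamma=\frac{m_B}{m_A}-\frac52,\qquad \phi_0=-\frac{3m_A^2}{4m_B}<0 .$$

### 3.3 The multiple-embedding scheme

Let $n_1$ be the size of the repeated unit, and put $g=(1+\gamma)m_A-m_B=m_Am_B/n_1$. Substitution in Eqs. (4) and (5) of [2] gives
$$\phi_0=\frac{g^2-m_A^2}{3m_B}.$$
There is no stationary point at finite $n_1$. At $g=0$ one again has $\phi_0<0$.

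Both schemes thus assign a negative probability whenever they are stationary. The sign survives in the zero-temperature variables $m_\kappa/T$. Such solutions are not trial states of (4), so a higher energy is no evidence in their favour.

## 4 Application to the layer with a confined field

We take $T=0$, $J=1$ and $r=J_{af}$. A field $H$ acts on half of each sublattice, which is the case $\alpha=1/2$ of [2]. Let $x_\kappa$ and $y_\kappa$ be the magnetizations of the exposed and unexposed halves, so that $M_\kappa=(x_\kappa+y_\kappa)/2$. Ground states maximize
$$e(M)=-f(M)=D(M)-rM_AM_B+\tfrac H2(x_A+x_B).$$

For a standard Gaussian $z$ define
$$L(w)=\mathbb E|w+z|,\qquad \ell(w)=L(w)-|w|,\qquad I(x)=\inf_w[L(w)-wx].$$
Then $I(x)=\sqrt{2/\pi}\,e^{-w^2/2}$ at $x=\operatorname{erf}(w/\sqrt2)$, and $\max_x[I(x)+wx]=L(w)$. Also $I(x)\le L(0)-x^2/2$, and $\ell(w)\sim\sqrt{2/\pi}\,w^{-2}e^{-w^2/2}$ for large $w$.

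**Theorem 1.** *For all large $H$ the ground state jumps at a coupling*
$$r_c=H+(1+o(1))\,\ell(H/2)=H+\big(4\sqrt{2/\pi}+o(1)\big)H^{-2}e^{-H^2/8}.\tag{7}$$
*Up to exchange of $A$ and $B$, the following hold.*

*i) For each $\delta>0$ there is $r_0$ such that $(M_A,M_B)$ is within $\delta$ of $(\frac12,0)$ whenever $H\ge r_0$ and $r_0\le r<r_c$.*

*ii) Immediately above $r_c$, $(M_A,M_B)=(1,-\frac12)+o(1)$ as $H\to\infty$.*

The proof uses two-sided bounds on $D$, which become tight when one sublattice is nearly frozen.

### 4.1 Bounds on the disorder energy

**Lemma 2.** *Let $D_0=\frac12\sum_sI(M_s)$, $\iota=\frac12[I(x_B)+I(y_B)]$ and $\omega=\frac12(|x_B|+|y_B|)$. Then*
$$D_0-\tfrac2\pi\,\iota\arccos\omega\le D\le D_0 .$$
*The same holds with $A$ in place of $B$.*

*Proof.* Let $G$ be the $N\times N$ matrix of centered couplings, and let $\sigma,\nu$ be the spins on $A,B$.

For the upper bound we use Chevet's comparison of $\sigma\cdot G\nu$ with $g\cdot\sigma+g'\cdot\nu$, where $g,g'$ are independent standard Gaussian vectors. At overlaps $R_A,R_B$, the squared increments of the second process exceed those of the first by $2N(1-R_A)(1-R_B)\ge0$. The Sudakov–Fernique inequality gives $D\le D_0$.

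For the lower bound we use Gaussian conditioning, as in [16]. Give each site the threshold $w_i\in[-\infty,\infty]$ with $\operatorname{erf}(w_i/\sqrt2)=M_{s(i)}$. Let $\nu^0$ equal the sign of $M_s$ on each group of $B$, with either sign if $M_s=0$. Put $g=G\nu^0$ and $\sigma^1=\operatorname{sgn}(g+w)$. Then
$$G=g(\nu^0)^{\mathsf T}/N+G'\Pi ,$$
where $\Pi$ projects orthogonally to $\nu^0$ and $G'$ is an independent copy of $G$.

The vector $z=G'^{\mathsf T}\sigma^1$ is standard Gaussian and independent of $g$. Put $\nu^1=\operatorname{sgn}(z+w)$, and decompose again:
$$G'=\sigma^1z^{\mathsf T}/N+\Pi'G'' .$$
Here $\Pi'$ projects orthogonally to $\sigma^1$, and $G''$ is independent of $(g,z)$.

By the law of large numbers, $\nu^0\cdot\nu^1/N\to\omega$ and $z\cdot\Pi\nu^1/N\to\iota$. Up to a vector of norm $o(\sqrt N)$, therefore,
$$G\nu^1=\tilde g+\iota\sigma^1,\qquad\tilde g=\omega g+\sqrt{1-\omega^2}\,g',$$
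with $g'$ a new independent standard vector.

Take $\sigma^2=\operatorname{sgn}(\tilde g+w)$. The magnetizations of $(\sigma^2,\nu^1)$ tend to $M$. At each site, $\sigma^1$ and $\sigma^2$ disagree with probability
$$\frac1\pi\int_\omega^1\frac{e^{-w_i^2/(1+c)}}{\sqrt{1-c^2}}\,dc\le\frac{\arccos\omega}\pi .$$
Hence $\lim\sigma^2\cdot G\nu^1/N\ge\frac12[I(x_A)+I(y_A)]+\iota(1-\frac2\pi\arccos\omega)$, as claimed. ∎

### 4.2 Existence of the jump

Put $\theta=r-H$ and $\Lambda=\frac12(x_A+x_B)-M_AM_B$. Then
$$e-H=D-r(1-\Lambda)+\theta\big[1-\tfrac12(x_A+x_B)\big].\tag{8}$$
The function $\Lambda$ is affine in each variable of $(x_A,y_A;x_B,y_B)$. Inspection of the vertices shows that $\Lambda\le1$. Equality holds exactly on the edges $(1,y;1,-1)$ and $(1,1;x,-1)$ and their mirror images under $A\leftrightarrow B$. We suppress the mirror images below.

On these edges Lemma 2 determines $D$. The right side of (8) becomes $\frac12I(y)$ on the first and $\frac12[I(x)+\theta(1-x)]$ on the second. The maxima are
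$$\tfrac12L(0)\ \text{ at }y=0,\qquad \tfrac12[\theta+L(\theta)]\ \text{ at }x=-\operatorname{erf}(\theta/\sqrt2).$$
The second maximum increases strictly with $\theta$ and equals the first at $\theta=0$.

Let $r\to\infty$ along a sequence with $\theta\le1/20$ and $\theta\to\theta_\infty\in[-\infty,1/20]$. Since $D$ is bounded and continuous, (8) shows that every accumulation point of ground states lies on the edges and is a maximizer there. The possibilities are:

- for $\theta_\infty<0$, only $M^{\rm I}=(1,0;1,-1)$;
- for $\theta_\infty=0$, only $M^{\rm I}$ and $M^{\rm II}=(1,1;0,-1)$;
- for $\theta_\infty>0$, only a point of the second edge with $|x|<0.04$.

Let $e_{\rm I}(r)$ and $e_{\rm II}(r)$ be the maxima of $e$ over the boxes of half-width $0.1$ around $M^{\rm I}$ and $M^{\rm II}$. For large $H$ and $|\theta|\le1/20$, all ground states lie in these boxes.

The derivative $\partial_re=-M_AM_B$ is at most $0.03$ in the first box and at least $0.36$ in the second. So $e_{\rm II}-e_{\rm I}$ is strictly increasing. It is negative at $\theta=-1/20$ and positive at $\theta=1/20$. At its unique zero $r_c$ the ground state jumps from one box to the other. Statements i) and ii) follow from the list above once we know that $r_c-H\to0$.

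### 4.3 Position of the jump

Put $\varepsilon=\ell(H/2)$ and $\theta=a\varepsilon$, with $0\le a\le2$. We use $D\le D_0$, and maximize over $(x_B,y_B)$ in the first box and over $(x_A,y_A)$ in the second. This gives, respectively,
$$e\le\tfrac12\big[H+I(x_A)+Hx_A+I(y_A)+\ell(H-rM_A)+\ell(rM_A)\big],\tag{9}$$
$$e\le\tfrac12\big[H+I(x_B)-\theta x_B+I(y_B)-ry_B+\ell(H-rM_B)+\ell(rM_B)\big].\tag{10}$$

Let $d$ be the distance of the two remaining variables from their values at the centre of the box. Apply $I(x)\le L(0)-x^2/2$ to the variable near $0$. Apply $I(x)\le\ell(0.9H)+0.9H(1-|x|)$ to the variable near $\pm1$. Then (9) and (10) are bounded by $H+\frac12L(0)-d^2/4$ plus terms that are $O(\ell(0.3H))$.

If $d>H^{-3}$, the loss $d^2/4$ outweighs these terms. If $d\le H^{-3}$, both arguments of $\ell$ in (9) are $H/2+O(H^{-2})$. In (10) they have moduli $3H/2$ and $H/2$, to the same accuracy. Consequently
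$$e_{\rm I}\le H+\tfrac12L(0)+\varepsilon+o(\varepsilon),\qquad e_{\rm II}\le H+\tfrac12L(0)+\tfrac12(a+1)\varepsilon+o(\varepsilon).\tag{11}$$

Conversely, take $d=0$ and give the other sublattice its maximizing values. With $D_0$ in place of $D$, this attains the right sides of (11). The thresholds of that sublattice have modulus at least $H/2-o(1/H)$, so $\iota$ and $1-\omega$ are $O(e^{-H^2/8})$. By Lemma 2, $D_0-D=O(e^{-3H^2/16})=o(\varepsilon)$.

Thus (11) holds with equality, and $e_{\rm II}-e_{\rm I}=\frac12(a-1)\varepsilon+o(\varepsilon)$. This proves (7) and completes the proof of Theorem 1. ∎

The value $H=4$ used in [2] is not covered by the theorem. The expression $H+\ell(H/2)$ nevertheless gives $4.017$ there, close to their one-step value $4.02$.

## 5 A coupling threshold for arbitrary field profiles

We return to the general model (1). Let $\rho$ be the largest eigenvalue of the matrix
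$$\sqrt{\lambda_s\lambda_t}\;K_{st}^2/\Delta_{st}^2\qquad(0/0=0).$$
The same quantity sets the spectral detection threshold in block-structured spiked matrices [17].

**Theorem 2.** *There is $c>0$, depending only on $\lambda$ and $\Delta$, with the following property. If $\rho\le1$, then for all $T\ge0$ and all fields the function*
$$f(M)-\tfrac c2(1-\rho)\sum_s\lambda_sM_s^2$$
*is convex. In particular, for $\rho<1$ the equilibrium magnetization is unique. It is continuous in $T$ and $K$, and Lipschitz in the fields uniformly in $T$.*

### 5.1 An inequality for the Parisi equation

**Lemma 3.** *Let $v\in\mathcal Q$, $|M|<1$, $p=p[v,M]$ and $\dot p=\partial_Mp$ at fixed $v$. Then*
$$v(0)\,\big(\chi^2+\chi\|\dot p\|^2\big)\le p(0).\tag{12}$$

*Proof.* By symmetry take $M,b\ge0$. Put $\tau_0=v(0)$ and $\eta=-\partial_b\chi$. We begin with two monotonicity properties, of a kind also used in [18].

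First, $u''$ is odd, is nonpositive for $y\ge0$ at time $\tau_*$, and solves
$$(\partial_\tau+\tfrac12\partial_y^2+\zeta u\,\partial_y+3\zeta u')\,u''=0 .$$
The Feynman–Kac formula, stopped at $y=0$, gives $u''\le0$ for $y\ge0$ at all times. So $u'$ decreases with $|y|$, while $u^2$ increases.

Second, $|X_\tau|$ is stochastically increasing in $b$. To see this, run two copies until their moduli meet, and keep them equal up to sign afterwards. This is possible because the drift is odd.

It follows that $p(x)$ increases with $b$, while $p(x)-p(0)=\int_{\tau_0}^{v(x)}\mathbb E\,u'^2$ decreases. Since $\partial_b=\chi\,\partial_M$, we have $0\le\dot p(x)\le\dot p(0)$. By (3), $\eta=\chi\int\dot p\ge0$, and therefore
$$\chi\|\dot p\|^2\le\eta\,\dot p(0).\tag{13}$$

Next we bound $\dot p(0)$. For $0<\tau<\tau_0$ we have $\zeta=0$. Thus $X_\tau$ is Gaussian with mean $b$ and variance $\tau$, and $g=u'(\tau,X_\tau)$ has mean $\chi$. For a bounded even function $F$,
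$$-\partial_b\,\mathbb EF(X_\tau)=\mathbb E[F(X_\tau)Y],\qquad Y=\frac{b-|X_\tau|\tanh(b|X_\tau|/\tau)}\tau .$$
In particular $\mathbb E[gY]=\eta$. Both $g$ and $Y$ decrease with $|X_\tau|$. Chebyshev's association inequality, under the measure weighted by $g$, gives
$$-\partial_b\,\mathbb Eg^2=\mathbb E[g^2Y]\ge\frac{\mathbb Eg^2}{\mathbb Eg}\,\mathbb E[gY]\ge\chi\eta .$$
Differentiating $p(0)=M^2+\int_0^{\tau_0}\mathbb Eg^2\,d\tau$ now yields $\dot p(0)\le2M-\tau_0\eta$. With (13),
$$\tau_0\chi\|\dot p\|^2\le\tau_0\eta\,(2M-\tau_0\eta)\le M^2 .$$
Finally, $\mathbb Eg^2\ge\chi^2$ gives $p(0)\ge M^2+\tau_0\chi^2$. This proves (12). ∎

### 5.2 Proof of Theorem 2

Let $T>0$. Fix $M$ in the open cube, and take $p,v$ from Lemma 1.

*A bound on the susceptibilities.* Since $U(p_s,M_s)\ge P(0,M_s)$,
$$\Phi(M)\ge\sum_s\lambda_sP(0,M_s)+\tfrac12\Big[\xi(1)-\int\xi(p)\Big].\tag{14}$$
On the other hand, $\Phi$ exceeds the entropy term by at most $\beta C_0$, where $C_0N$ bounds the expected maximum of the centered coupling energy. Choose $t$ with $\Delta_{st}>0$. By (3), the last term of (14) is at least $\frac14\beta^2\lambda_s\lambda_t\Delta_{st}^2\chi_s$. Hence
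$$\beta\chi_s\le C_1,\tag{15}$$
where $C_1$ depends only on $\lambda$ and $\Delta$.

*A trial state near $M$.* Keep $v$ fixed. At $M+\epsilon z$, insert $p_s^\epsilon=p[v_s,M_s+\epsilon z_s]$ into (4). By (5) and $v=Vp$, the terms linear in $p^\epsilon-p$ cancel. What remains is
$$\Phi(M+\epsilon z)-\Phi(M)\le\sum_s\lambda_s\big[P(v_s,M_s+\epsilon z_s)-P(v_s,M_s)\big]-\tfrac12\int\xi(p^\epsilon-p).$$
So $-\beta f(M+\epsilon z)$ is bounded above by a function that touches it at $\epsilon=0$. That function has a second-order expansion with quadratic term $\frac12\epsilon^2\Omega$, where
$$\Omega=-\sum_s\frac{\lambda_sz_s^2}{\chi_s}+\sum_{s,t}\lambda_s\lambda_tz_sz_t\Big[\beta K_{st}-\tfrac12\beta^2\Delta_{st}^2\langle\dot p_s,\dot p_t\rangle\Big].\tag{16}$$

*The sign of $\Omega$.* Suppose $M\neq0$, so that all $p_s(0)>0$. For real $a_s$ we have $2|a_sa_t|\le a_s^2\,p_t(0)/p_s(0)+a_t^2\,p_s(0)/p_t(0)$. Self-consistency at $x=0$ therefore gives
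$$\beta^2\sum_{s,t}\lambda_s\lambda_t\Delta_{st}^2|a_sa_t|\le\sum_s\lambda_s\frac{v_s(0)}{p_s(0)}\,a_s^2 .\tag{17}$$
We split the mean coupling by
$$\beta|K_{st}|\le\frac{K_{st}^2}{2\Delta_{st}^2\sqrt{\chi_s\chi_t}}+\frac12\beta^2\Delta_{st}^2\sqrt{\chi_s\chi_t}.$$
In (16), the first part is bounded by the definition of $\rho$. The second is bounded by (17) with $a_s=z_s\sqrt{\chi_s}$. For the term containing $\dot p$, use the Cauchy–Schwarz inequality and (17) with $a_s=z_s\|\dot p_s\|$. Altogether,
$$\Omega\le-\sum_s\frac{\lambda_sz_s^2}{\chi_s}\Big[1-\frac\rho2-\frac{v_s(0)}{2p_s(0)}\big(\chi_s^2+\chi_s\|\dot p_s\|^2\big)\Big].$$
By Lemma 3 the bracket is at least $(1-\rho)/2$. With (15) and $c=1/(2C_1)$,
$$\Omega\le-\beta c(1-\rho)\sum_s\lambda_sz_s^2 .$$

*Convexity.* Restrict the function in Theorem 2 to a segment in the open cube. At each point other than $M=0$, it is touched from below by a function with nonnegative second-order coefficient.

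A continuous function with this property is convex. Indeed, if it exceeded a chord, it would still do so after adding a small positive quadratic. The difference from the chord would then have an interior maximum, contradicting the touching property.

At $M=0$ the differentiable touching function excludes a concave kink. Continuity extends convexity to the closed cube, and the uniform limit $T\to0$ extends it to zero temperature. The remaining assertions follow from strong convexity and the joint continuity of $f$. ∎

### 5.3 Multiplicity of transitions in the KS model

For the KS model, $\rho=J_{af}^2/J^2$, whatever the field profile. So for $J_{af}<J$ the magnetizations never jump. If both sublattices carry the same profile, uniqueness also forces $M_A=M_B$.

This threshold is sharp. Let $J_{af}>J$, take zero field and one group per sublattice, and choose $J<T<J_{af}$. At $(M_A,M_B)=(\mu,-\mu)$, Lemma 1 and (3) give $p_A\le\mu^2+\beta^2J^2p_B$, and the same with $A$ and $B$ exchanged. Hence $p_\kappa\le\mu^2/(1-\beta^2J^2)$. By (14),
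$$-\beta f(\mu,-\mu)\ge2\ln2+\tfrac12\beta^2J^2+(\beta J_{af}-1)\mu^2-O(\mu^4).$$
On the diagonal $M_A=M_B$, the annealed bound gives $-\beta f\le2\ln2+\frac12\beta^2J^2$. Every equilibrium state therefore has $M_A\ne M_B$.

The two theorems together establish the double transition of the layer model. For large $H$, the ground state is symmetric for $r<1$ and ferrimagnetic for $r_0\le r<r_c$. The sublattice symmetry thus breaks at a coupling that stays bounded as $H\to\infty$. A separate, discontinuous transition follows at $r_c\approx H$.

## 6 Conclusions and open ends

The double transition proposed in [2] is a property of the exact model in strong fields, and its discontinuity lies at (7). It involves no change to modulated RSB. A magnetization jump or a spontaneous sublattice asymmetry requires $J_{af}\ge J$, for every field profile and temperature.

We have not determined the order or the exact position of the first transition, nor the smallest field at which the jump appears. Section 3 concerns the order parameter of the exact variational formula; it does not address the finite-size overlap distribution at coexistence. It would also be of interest to extend Lemma 3 to vector spins.
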